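\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ql}{\overline{\mathbb{Q}}_l}
\newcommand{\Zl}{\overline{\mathbb{Z}}_l}
\newcommand{\Fl}{\overline{\mathbb{F}}_l}
\newcommand{\HT}{\widehat{H}^0}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Tate cohomology and the Shintani relation]{Tate cohomology of
generic representations of ${\rm GL}_n$ and the Shintani relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $E/F$ be a Galois extension of $p$-adic fields of prime degree
$l\neq p$. Let $\pi_E$ be the base change of an integral generic
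$l$-adic representation $\pi_F$ of ${\rm GL}_n(F)$, and write
$J_l(\pi_F)$ and $J_l(\pi_E)$ for the generic components of their
reductions modulo $l$. We give a short proof of the theorem of Dhar
and Nadimpalli that the only generic subquotient of
$\HT({\rm Gal}(E/F),J_l(\pi_E))$ is the Frobenius twist of
$J_l(\pi_F)$. The proof reduces modulo $l$ the character identity
which defines base change. It applies to every $n$ and to all distinct
primes $p$ and $l$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let $l$ be a prime. When a reductive $p$-adic group has an
automorphism of order $l$, Tate cohomology turns an invariant mod-$l$
representation of the group into a representation of the subgroup of
fixed points. D.~Treumann and A.~Venkatesh predicted that this
operation realises Langlands functoriality up to a Frobenius twist
(see \cite[Section 6.3]{TV16}). For cyclic base change of
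${\rm GL}_n$, the prediction was studied in depth zero by N.~Ronchetti
\cite{Ron16}, and for generic representations by S.~Dhar and
S.~Nadimpalli \cite{DN22}. In this article, we deduce the main theorem
of \cite{DN22} from the Shintani character relation by computing
traces.

To state it, let $F$ be a $p$-adic field with residue field
$\mathbb{F}_q$. For an integral generic $l$-adic representation $\pi$,
we write $r_l(\pi)$ for its semisimplified reduction modulo $l$, and
$J_l(\pi)$ for the generic component of $r_l(\pi)$. The Frobenius
twist of an $\Fl$-representation $V$ is
$V^{(l)}=V\otimes_{\Fl,\,x\mapsto x^l}\Fl$.

\begin{theorem}\label{main}
Let $p$ and $l$ be distinct primes, let $n\geq 1$, and let $E/F$ be a
Galois extension of degree $l$. Let $\pi_F$ be an integral generic
$l$-adic representation of ${\rm GL}_n(F)$, with base change $\pi_E$.
Then the ${\rm GL}_n(F)$-representation
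$\HT({\rm Gal}(E/F),J_l(\pi_E))$ has exactly one generic subquotient,
counted with multiplicity, and it is isomorphic to $J_l(\pi_F)^{(l)}$.
\end{theorem}

Two remarks on the hypotheses are in order. In \cite{DN22}, the primes
$p$ and $l$ are odd and $l\nmid|{\rm GL}_{n-1}(\mathbb{F}_q)|$; we need
neither condition. Secondly, the notation $J_l(\pi_E)$ takes for
granted that $\pi_E$ is generic, which can fail. In Subsection
\ref{sec_tempered} we extend the definition of $J_l(\pi_E)$ to that
case, and the theorem holds there as well.

The proof in \cite{DN22} is an induction on $n$, modelled on the local
converse theorem. It uses mod-$l$ Kirillov models, Rankin--Selberg
functional equations, the base change of $\gamma$-factors, and a
completeness theorem for Whittaker models which rests on the integral
Bernstein center. The condition on $|{\rm GL}_{n-1}(\mathbb{F}_q)|$
was removed for $n=3$ in \cite{Dha23}, and for Whittaker lattices in
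\cite{DN24}, where the method is carried out in families over the
integral Bernstein center. T.~Feng obtained general compatibility
results by geometric methods, for the correspondences of
Genestier--Lafforgue \cite{Fen24} and of Fargues--Scholze
\cite{Fen23}. None of these tools is used here. Apart from standard
facts on representations of ${\rm GL}_n$, our only input is the
existence of base change for tempered representations (Theorem
\ref{AC}), a statement about complex characters.

The closest antecedents of our method concern finite groups. The
relation between twisted characters and Tate cohomology goes back to
work of Alperin and Dade on the Glauberman correspondence. Shintani
lifts for finite general linear groups are treated in \cite{Ron16} and
\cite{DN25}. S.~Cotner \cite{Cot26} bounds the Tate cohomology of a
representation of a finite group from below in terms of its twisted
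character, when the representation is defined over
$\mathbb{Q}_l^{\rm unr}$, and applies this to Shintani descent; his
introduction has further references. The elementary devices we use
are adapted from Harish-Chandra's descent, from Brauer's theory of
modular characters, and from \cite{TV16}, and we indicate this where
they occur.

Here is an outline of the proof. A congruence reduces the theorem to
the case of a tempered representation $\pi$, with base change $\Pi$
and normalised intertwining operator $I$. Let $e_F^m$ and $e_E^m$ be
the idempotents of the congruence subgroups of level
$\mathfrak{p}_F^m$. Suppose that no ratio of two eigenvalues of
$g\in{\rm GL}_n(F)$ is a primitive $l$-th root of unity. One change of
variables, applied both to $E$ and to the split algebra $F^l$, turns
the Shintani relation into
\begin{equation}\label{key}
\tr\big(\Pi(e_E^m g)\,I\big)=\tr\big(\pi(e_F^m g)^l\big)
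\qquad\text{for all large } m.
\end{equation}
Modulo $l$, the right side is a trace on $r_l(\pi)^{(l)}$, and the left
side is a sum of traces on subrepresentations of the spaces
$\HT(\tau)$, for Galois stable components $\tau$ of $r_l(\Pi)$. The
condition on $g$ is harmless, since every element satisfies it after
being raised to a high power of $l$. By linear independence of
characters, $J_l(\pi)^{(l)}$ occurs in some $\HT(\tau)$, and this
forces $\tau$ to be generic.

Section \ref{prelim} contains the notation and the required form of
linear independence of characters. In Section \ref{sec_bc} we recall
base change and prove \eqref{key}. In Section \ref{sec_tate} we
compute Jacquet modules and traces of Tate cohomology. Theorem
\ref{main} is proved in Section \ref{sec_main}.

\section{Preliminaries}\label{prelim}
\subsection{}
Let $\varpi$ be a uniformizer of $F$, and let $\gamma$ be a generator
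of $\Gamma={\rm Gal}(E/F)$. We also let $\Gamma$ act on the
$F$-algebra $F^l$, by $\gamma(x_1,\dots,x_l)=(x_2,\dots,x_l,x_1)$. For
$A\in\{F,E,F^l\}$, let $\mathfrak{o}_A$ be the maximal order of $A$,
and put
$$ G_n(A)={\rm GL}_n(A),\qquad
U_A^m=1+\varpi^mM_n(\mathfrak{o}_A)\quad(m\geq 1). $$
Then $U_A^m$ is a $\Gamma$-stable pro-$p$ group with
$(U_A^m)^\Gamma=U_F^m$. The letter $K$ stands for $F$ or $E$. Haar
measures on compact groups have total mass $1$.

All representations are smooth, with coefficients in $\Ql$ ($l$-adic)
or in $\Fl=\Zl/\mathfrak{P}_l$ ($l$-modular). We fix an isomorphism
$\Ql\simeq\mathbb{C}$. Analytic notions, such as temperedness, are
understood through it. Normalised parabolic induction is denoted by
$\times$.

\subsection{Generic and integral representations}\label{facts}
Let $N_n(K)$ be the upper triangular unipotent subgroup of $G_n(K)$,
and let $\Theta$ be a non-degenerate character of it. The twisted
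Jacquet functor $V\mapsto V_{N_n(K),\Theta}$ is exact. An irreducible
representation $V$ is admissible and has
$\dim V_{N_n(K),\Theta}\leq 1$ (see \cite[II.2.8, III.1]{Vig96}). It is
\emph{generic} if this dimension is $1$; the choice of $\Theta$ does
not matter. An $l$-adic representation of finite length is
\emph{integral} if it has a $G_n(K)$-stable $\Zl$-lattice. We use the
following results of Vign\'eras.
\begin{enumerate}
\item[(a)] The semisimplified reduction $r_l(\pi)$ of an integral
representation has finite length and does not depend on the lattice.
It is additive in $\pi$ and compatible with parabolic induction
(\cite[I.9.3, II.5.11]{Vig96}).
\item[(b)] If $\pi$ is integral and generic, then $r_l(\pi)$ has
exactly one generic component $J_l(\pi)$, and it has multiplicity one
(\cite[1.8.4]{Vig01}, \cite[III.1]{Vig96}).
\item[(c)] An irreducible representation is integral if and only if
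the members of its supercuspidal support have integral central
characters (\cite[1.4]{Vig01}; see also \cite[Corollary 1.6]{DHKM24}).
\end{enumerate}

\subsection{Traces and multiplicities}\label{traces}
For a pro-$p$ group $U$, the Haar measure $e_U$ takes values in
$\mathbb{Z}[1/p]$, and it acts on any representation as the projector
onto the $U$-invariants. We write $e_K^m$ for $e_{U_K^m}$. For an
admissible representation $V$ of $G_n(K)$ and $g\in G_n(F)$, set
$$ t_m(g,V)=\tr(e_K^m g\mid V)=\tr\big(e_K^m g\,e_K^m\mid V^{U_K^m}\big). $$
This is additive in $V$, and $t_m(g,V^{(l)})=t_m(g,V)^l$ when $V$ is
$l$-modular. If $\mathcal{L}$ is a stable lattice in an integral
representation $\pi$, then $e_K^m\mathcal{L}$ is a lattice in
$\pi^{U_K^m}$ with reduction $(\mathcal{L}\otimes\Fl)^{U_K^m}$. Hence
the eigenvalues of $e_K^mg\,e_K^m$ lie in $\Zl$, and $t_m(g,\pi)$
reduces to $t_m(g,r_l(\pi))$.

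Let $V$ be admissible, and let $U$ be an open pro-$p$ subgroup. Then
$V$ has a finite filtration in which each graded piece is irreducible
or has no non-zero $U$-invariants. Indeed, if $V^U\neq 0$, the
subrepresentation $W$ generated by $V^U$ has an irreducible quotient
$W/W'$, with $(V/W)^U=0$ and $\dim W'^U<\dim V^U$, and we continue with
$W'$. Thus every irreducible $\rho$ has a finite multiplicity
$[V:\rho]$ as a subquotient of $V$, which can be read off from such a
filtration whenever $\rho^U\neq 0$.

\subsection{Linear independence of characters}
Let $\Omega$ be the set of $g\in G_n(F)$ such that no ratio of two
eigenvalues of $g$ is a primitive $l$-th root of unity. It is open,
being defined by the invertibility of $\sum_{i=0}^{l-1}\Ad(g)^i$ on
$M_n(F)$. The following lemma imitates Brauer's restriction of modular
characters to $l$-regular classes.

\begin{lemma}\label{independence}
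Let $V$ and $V'$ be admissible $l$-modular representations of
$G_n(F)$. Assume that, for each $g\in\Omega$, we have
$t_m(g,V)=t_m(g,V')$ for all large $m$. Then
$[V:\rho]\equiv[V':\rho]\pmod l$ for every irreducible $\rho$.
\end{lemma}
\begin{proof}
Let $\mathcal{H}$ be the Hecke algebra of $G_n(F)$ over $\Fl$, and put
$\chi(f)=\tr(f\mid V)-\tr(f\mid V')$ for $f\in\mathcal{H}$. Since the
characteristic is $l$, convolution powers satisfy
$\chi(f^l)=\chi(f)^l$.

Suppose first that $f$ is supported in $\Omega$. Its support is covered
by finitely many cosets $U_F^mg$ on which $f$ is constant and for
which $\chi(e_F^mg)=0$. Two such cosets are nested or disjoint, so we
may take them to be disjoint. Then $f$ is a linear combination of the
corresponding elements $e_F^mg$, and $\chi(f)=0$.

Now let $g\in G_n(F)$ be arbitrary. Choose a power $s$ of $l$ which
kills every ratio of eigenvalues of $g$ that has finite $l$-power
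order. Then $g^s\in\Omega$. As $\Omega$ is open, the product set
$(U_F^mg)^s$ lies in $\Omega$ for all large $m$, and so
$$ \chi(e_F^mg)^s=\chi\big((e_F^mg)^s\big)=0. $$
The covering argument now applies to every $f$, and $\chi=0$.

Finally, given $\rho$, choose $U=U_F^m$ with $\rho^U\neq 0$. By
Subsection \ref{traces}, for $f\in e_U\mathcal{H}e_U$ we have
$$ 0=\chi(f)=\sum_{\sigma}\big([V:\sigma]-[V':\sigma]\big)
\tr(f\mid\sigma^U), $$
a finite sum over irreducible $\sigma$ with $\sigma^U\neq0$. The
$\sigma^U$ are pairwise non-isomorphic finite dimensional simple
$e_U\mathcal{H}e_U$-modules (\cite[I.6.3]{Vig96}). Since $\Fl$ is
algebraically closed, their traces are linearly independent by the
density theorem. So every coefficient vanishes in $\Fl$.
\end{proof}

\section{Local base change}\label{sec_bc}
\subsection{The Shintani relation}\label{sec_shintani}
For $x\in G_n(E)$, the element $x\gamma(x)\cdots\gamma^{l-1}(x)$ is
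conjugate to an element $\mathcal{N}x$ of $G_n(F)$, unique up to
conjugacy (\cite[Chapter 1, Lemma 1.1]{AC89}). By a theorem of
Harish-Chandra \cite[Theorem 16.3]{HC99}, the character of an
irreducible complex representation $\pi$ of $G_n(F)$ is a locally
integrable class function $\chi_\pi$, locally constant on the regular
semisimple set. We put $\chi_\pi=0$ outside that set. The next result
is \cite[Chapter 1, Proposition 2.2 and Theorem 6.2]{AC89}; see also
\cite[Sections 2.2 and 2.4]{BH16}.

\begin{theorem}[Arthur--Clozel]\label{AC}
Let $\pi$ be an irreducible tempered representation of $G_n(F)$. Its
base change $\Pi$ is an irreducible tempered representation of
$G_n(E)$, with an operator $I$ such that $I^l=1$ and
$I\,\Pi(x)=\Pi(\gamma(x))\,I$. The function
$x\mapsto\chi_\pi(\mathcal{N}x)$ is locally integrable, and
$$ \tr\big(\Pi(f)\,I\big)=\int_{G_n(E)}f(x)\,\chi_\pi(\mathcal{N}x)\,dx
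\qquad\text{for all } f\in C_c^\infty(G_n(E)). $$
\end{theorem}

We recall the formal properties of base change (see \cite[Sections 1,
2.1, 6.1 and 6.2]{BH16}). Irreducible tempered representations are
generic. A product of such representations is irreducible and
tempered, and its base change is the product of the base changes. A
twist by $\mu\circ\det$ becomes a twist by
$\mu\circ{\rm Nr}_{E/F}\circ\det$. Base change is extended to all
irreducible representations by taking Langlands quotients.

On Langlands parameters, base change is restriction to the Weil group
of $E$ (\cite[Lemma VII.2.6]{HT01}); this is the description adopted
in \cite{DN22}. In particular, it preserves integrality. Indeed, an
irreducible representation of the Weil group is a twist of one with
finite image, so the condition in \ref{facts}(c) says that every
element of the Weil group acts on the parameter with eigenvalues in
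$\Zl^\times$.

\subsection{Reduction to tempered representations}\label{sec_tempered}
Let $\pi_F$ be integral and generic. By \cite[Theorem 9.7]{Zel80}, we
have $\pi_F=\delta_1\times\cdots\times\delta_t$, where $\delta_i$ is an
essentially square integrable representation of $G_{n_i}(F)$. The
$\delta_i$ are integral by \ref{facts}(c), and hence so are their base
changes $\delta_{i,E}$. For a suitable order of the factors, $\pi_E$ is
the Langlands quotient of
$$ S_E=\delta_{1,E}\times\cdots\times\delta_{t,E}. $$

\begin{lemma}\label{tempered}
There is an irreducible integral tempered representation $\pi$ of
$G_n(F)$, with base change $\Pi$, such that $r_l(\pi)=r_l(\pi_F)$ and
$r_l(\Pi)=r_l(S_E)$.
\end{lemma}
\begin{proof}
The central character of $\delta_i$ takes $\varpi$ to a unit of $\Zl$.
Write this unit as $\zeta_ia_i$, where $\zeta_i$ is a root of unity
and $a_i\in1+\mathfrak{P}_l$. The polynomial $X^{n_i}-a_i^{-1}$ splits
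over $\Zl$ and reduces to $X^{n_i}-1$, so it has a root
$b_i\in1+\mathfrak{P}_l$. Let $\mu_i$ be the unramified character of
$F^\times$ with $\mu_i(\varpi)=b_i$. The central character of
$\mu_i\delta_i$ has finite order, so $\mu_i\delta_i$ is square
integrable. Hence $\pi=\mu_1\delta_1\times\cdots\times\mu_t\delta_t$ is
irreducible and tempered, and $\Pi$ is the product of the
$(\mu_i\circ{\rm Nr}_{E/F})\delta_{i,E}$. Each $\mu_i$ is trivial
modulo $\mathfrak{P}_l$, and we conclude by \ref{facts}(a).
\end{proof}

Since $\Pi$ is generic, $r_l(S_E)$ has a unique generic component, and
we denote it by $J_l(\pi_E)$. As $\pi_E$ is a quotient of $S_E$, this
is the generic component of $r_l(\pi_E)$ whenever there is one, in
particular whenever $\pi_E$ is generic. (There need not be one. If
$\eta$ is a non-trivial character of
$F^\times/{\rm Nr}_{E/F}(E^\times)$, then $1\times\eta|\cdot|_F$ is
generic, and its base change is a character of $G_2(E)$.)

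\subsection{Comparison of integrals}
The next lemma is an elementary case of Harish-Chandra's descent.

\begin{lemma}\label{descent}
Let $A$ be $E$ or $F^l$. Let $\phi$ be a locally integrable function
on $G_n(A)$ such that $\phi(yx\gamma(y)^{-1})=\phi(x)$ for all
$x,y\in G_n(A)$. If $g\in\Omega$, then for all large $m$,
$$ \int_{U_A^m}\phi(ug)\,du=\int_{U_F^m}\phi(ug)\,du. $$
\end{lemma}
\begin{proof}
The projector $l^{-1}\sum_{i=0}^{l-1}\gamma^i$ gives a decomposition
$M_n(A)=M_n(F)\oplus M'$. Since $l\neq p$, the lattice
$B=\varpi^mM_n(\mathfrak{o}_A)$ decomposes accordingly as
$\varpi^mM_n(\mathfrak{o}_F)\oplus(B\cap M')$. The operators $\gamma$
and $\Ad(g)$ commute and preserve $M'$. On $M'$, the eigenvalues of
$\gamma$ are primitive $l$-th roots of unity, and those of $\Ad(g)$
are ratios of eigenvalues of $g$. As $g\in\Omega$, the operator
$D=1-\Ad(g)\gamma$ is invertible on $M'$.

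For $X\in M_n(F)$ and $Y\in M'$ near $0$, define $h(X+Y)\in M_n(A)$ by
\begin{equation}\label{chart}
\big(1+h(X+Y)\big)\,g=y\,(1+X)\,g\,\gamma(y)^{-1},\qquad y=1+D^{-1}Y.
\end{equation}
The map $h$ is $F$-analytic, $h(0)=0$, and its linear term is
$X+(1-\Ad(g)\gamma)D^{-1}Y=X+Y$. Give $M_n(A)$ the sup norm attached
to an $\mathfrak{o}_F$-basis of $M_n(\mathfrak{o}_A)$. For large $m$
and distinct $Z,Z'\in B$, we then have
$$ \|h(Z)-h(Z')-(Z-Z')\|<\|Z-Z'\|. $$
So $h$ maps $B$ isometrically into itself. It therefore permutes the
finite set $B/\varpi^rB$ for each $r\geq0$, and is a measure
preserving homeomorphism of $B$. The map $Z\mapsto1+Z$ from $B$ to
$U_A^m$ also preserves Haar measures. Using \eqref{chart} and the
invariance of $\phi$, we get
$$ \int_{U_A^m}\phi(ug)\,du=\int_B\phi\big((1+h(Z))g\big)\,dZ
=\int_{B\cap M'}\int_{\varpi^mM_n(\mathfrak{o}_F)}
\phi\big((1+X)g\big)\,dX\,dY. $$
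The inner integral converges by Fubini's theorem, and it equals
$\int_{U_F^m}\phi(ug)\,du$.
\end{proof}

\begin{proposition}\label{congruence}
Let $\pi$ be an irreducible integral tempered representation of
$G_n(F)$, with base change $\Pi$. If $g\in\Omega$, then for all large
$m$,
$$ t_m\big(g,r_l(\Pi)\big)=t_m\big(g,r_l(\pi)^{(l)}\big). $$
\end{proposition}
\begin{proof}
Lemma \ref{descent} applies to the function
$x\mapsto\chi_\pi(\mathcal{N}x)$ on $G_n(E)$, and to the function
$(x_1,\dots,x_l)\mapsto\chi_\pi(x_1\cdots x_l)$ on $G_n(F^l)$. Both
restrict to $x\mapsto\chi_\pi(x^l)$ on $G_n(F)$. Thus, for large $m$,
$$ \int_{U_E^m}\chi_\pi\big(\mathcal{N}(ug)\big)\,du
=\int_{U_F^m}\chi_\pi\big((ug)^l\big)\,du
=\int_{U_F^m\times\cdots\times U_F^m}
\chi_\pi(u_1g\cdots u_lg)\,du_1\cdots du_l. $$
The first integral is $\tr(\Pi(e_E^mg)I)$ by Theorem \ref{AC}, and the
last is $\tr(\pi(e_F^mg)^l)$. This proves \eqref{key}.

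Let $a$ be the operator $e_E^mg\,e_E^m$ on $\Pi^{U_E^m}$, and let $b$
be the operator $e_F^mg\,e_F^m$ on $\pi^{U_F^m}$. Their eigenvalues
lie in $\Zl$, and \eqref{key} reads $\tr(aI)=\tr(b^l)$. The operator
$I$ commutes with $a$, and its eigenvalues are $l$-th roots of unity,
hence lie in $1+\mathfrak{P}_l$. Triangularising $a$ and $I$
simultaneously, we obtain
$$ \tr(a)\equiv\tr(aI)=\tr(b^l)\equiv\tr(b)^l\pmod{\mathfrak{P}_l}. $$
By Subsection \ref{traces}, this is the assertion.
\end{proof}

\section{Tate cohomology}\label{sec_tate}
\subsection{}
In $\Fl[\Gamma]$ we have $(\gamma-1)^l=0$, and the norm
$N_\gamma=1+\gamma+\cdots+\gamma^{l-1}$ equals $(\gamma-1)^{l-1}$. For
an $\Fl[\Gamma]$-module $V$, put $\HT(V)=V^\Gamma/N_\gamma V$. If $V$
is a representation of $G_n(E)\rtimes\Gamma$, then $\HT(V)$ is a
representation of $G_n(F)$.

An irreducible $l$-modular representation $\tau$ of $G_n(E)$ is called
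\emph{$\Gamma$-stable} if it is isomorphic to
$\tau^\gamma=\tau\circ\gamma$. It then extends in exactly one way to
$G_n(E)\rtimes\Gamma$, by Schur's lemma and the bijectivity of
$x\mapsto x^l$ on $\Fl^\times$. So $\HT(\tau)$ is unambiguous.

For a character $\theta$ of a pro-$p$ group $U$, let $e_{U,\theta}$ be
the projector $v\mapsto\int_U\theta(u)^{-1}uv\,du$. The following
lemma is the computation behind the Brauer homomorphism of
\cite{TV16}.

\begin{lemma}\label{brauer}
Let $U$ be a pro-$p$ group with a continuous action of $\Gamma$, let
$\theta:U\rightarrow\Fl^\times$ be a $\Gamma$-invariant smooth
character, and let $V$ be an $l$-modular representation of
$U\rtimes\Gamma$. Then $e_{U,\theta}$ commutes with $\gamma$, and it
induces $e_{U^\Gamma,\theta}$ on $\HT(V)$.
\end{lemma}
\begin{proof}
After a twist, we may assume that $\theta=1$. The first claim holds
because $\gamma$ preserves Haar measure. Let $v\in V^\Gamma$, let
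$U'\subseteq U$ be its stabiliser, and put $X=U/U'$. Then
$e_Uv=|X|^{-1}\sum_{x\in X}xv$. A free $\Gamma$-orbit in $X$
contributes an element of $N_\gamma V$, and
$|X|\equiv|X^\Gamma|\pmod l$. Hence
$e_Uv=|X^\Gamma|^{-1}\sum_{x\in X^\Gamma}xv$ in $\HT(V)$. A
$\Gamma$-stable coset of $U'$ is an inverse limit of finite
$\Gamma$-sets of $p$-power cardinality. Each of these has a fixed
point, and therefore so does the coset. Thus
$X^\Gamma=U^\Gamma/U'^\Gamma$, and the last average is
$e_{U^\Gamma}v$.
\end{proof}

\subsection{Jacquet functors}
The injectivity in the next lemma, and its consequence for generic
subquotients, appear in \cite[Section 6]{DN22} and \cite[Section
3]{DN25}. We give a direct proof.

\begin{lemma}\label{jacquet}
Let $N$ be the unipotent radical of a standard parabolic subgroup of
${\rm GL}_n$, and let $\theta$ be a $\Gamma$-invariant $l$-modular
character of $N(E)$. For any $l$-modular representation $V$ of
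$G_n(E)\rtimes\Gamma$, we have
$$ \HT(V)_{N(F),\theta}\xrightarrow{\ \sim\ }\HT(V_{N(E),\theta}). $$
In particular, if $\tau$ is irreducible and $\Gamma$-stable, then
$\HT(\tau)$ has at most one generic subquotient, counted with
multiplicity, and it has none unless $\tau$ is generic.
\end{lemma}
\begin{proof}
Write $N(E)$ as an increasing union of $\Gamma$-stable open pro-$p$
subgroups $C_i$, and put $e_i=e_{C_i,\theta}$. Then
$e_{i+1}e_i=e_{i+1}$, so that
$$ V_{N(E),\theta}=V\Big/\bigcup_i\ker e_i
=\varinjlim\big(V\xrightarrow{e_1}V\xrightarrow{e_2}V
\xrightarrow{e_3}\cdots\big). $$
The functor $\HT$ commutes with direct limits. By Lemma \ref{brauer},
it takes this system to the analogous one for $\HT(V)$ and the groups
$C_i^\Gamma$, whose limit is $\HT(V)_{N(F),\theta}$.

For the last assertion, take $N=N_n$ and
$\theta(x)=\psi({\rm Tr}_{E/F}\sum_ix_{i,i+1})$, where $\psi$ is a
non-trivial $l$-modular character of $F$. Both $\theta$ and its
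restriction to $N_n(F)$ are non-degenerate, and
$\dim\HT(\tau)_{N_n(F),\theta}\leq\dim\tau_{N_n(E),\theta}\leq1$. We
conclude by exactness of the twisted Jacquet functor.
\end{proof}

\subsection{Traces on Tate cohomology}
Let $V$ be an admissible $l$-modular representation of
$G_n(E)\rtimes\Gamma$. For $0\leq j\leq l-1$, set
$$ V_j=V^\Gamma\cap(\gamma-1)^jV,\qquad T_j(V)=V_j/V_{l-1}. $$
Since $V_{l-1}=N_\gamma V$, each $T_j(V)$ is a
$G_n(F)$-subrepresentation of $\HT(V)$.

\begin{lemma}\label{tate_trace}
The representation $\HT(V)$ is admissible, and for all $g\in G_n(F)$
and $m\geq1$ we have
$$ t_m(g,V)=\sum_{j=0}^{l-1}t_m\big(g,T_j(V)\big). $$
\end{lemma}
\begin{proof}
The operator $a=e_E^mg$ on $V$ has finite rank and commutes with
$\gamma$. By Lemma \ref{brauer}, it induces $e_F^mg$ on $\HT(V)$.
Taking $g=1$ gives admissibility. The map $(\gamma-1)^j$ induces an
isomorphism from $\ker(\gamma-1)^{j+1}/\ker(\gamma-1)^j$ onto $V_j$,
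which commutes with $a$. Therefore
$$ \tr(a\mid V)=\sum_{j=0}^{l-1}\tr(a\mid V_j)
=\sum_{j=0}^{l-1}\tr\big(a\mid T_j(V)\big)+l\cdot\tr(a\mid V_{l-1}), $$
and the last term is zero in $\Fl$.
\end{proof}

\section{Tate cohomology of base change lifts}\label{sec_main}
\subsection{The tempered case}
We first prove a statement which also covers non-generic components.

\begin{theorem}\label{linkage}
Let $\pi$ be an irreducible integral tempered representation of
$G_n(F)$, with base change $\Pi$. Let $\rho$ be an irreducible
component of $r_l(\pi)$ whose multiplicity is prime to $l$. Then
$\rho^{(l)}$ is a subquotient of $\HT(\tau)$, for some $\Gamma$-stable
irreducible component $\tau$ of $r_l(\Pi)$.
\end{theorem}
\begin{proof}
Since $\Pi\simeq\Pi^\gamma$, the group $\Gamma$ permutes the
isomorphism classes of the components of $r_l(\Pi)$, preserving
multiplicities. For $g\in G_n(F)$, the measure $e_E^mg$ is fixed by
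$\gamma$, so that $t_m(g,\tau^\gamma)=t_m(g,\tau)$. Hence an orbit of
size $l$ contributes zero to $t_m(g,r_l(\Pi))$. Let
$\tau_1,\dots,\tau_r$ be the $\Gamma$-stable components, repeated
according to multiplicity, and put
$$ T=\bigoplus_{i=1}^r\bigoplus_{j=0}^{l-1}T_j(\tau_i). $$
For $g\in\Omega$ and large $m$, Proposition \ref{congruence} and Lemma
\ref{tate_trace} give
$$ t_m\big(g,r_l(\pi)^{(l)}\big)=t_m\big(g,r_l(\Pi)\big)
=\sum_{i=1}^rt_m(g,\tau_i)=t_m(g,T). $$
By Lemma \ref{independence}, we have
$[T:\rho^{(l)}]\equiv[r_l(\pi):\rho]\not\equiv0\pmod l$. So
$\rho^{(l)}$ is a subquotient of some
$T_j(\tau_i)\subseteq\HT(\tau_i)$.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{main}]
Choose $\pi$ and $\Pi$ as in Lemma \ref{tempered}. The representation
$J_l(\pi_F)$ has multiplicity one in $r_l(\pi)=r_l(\pi_F)$. By Theorem
\ref{linkage}, $J_l(\pi_F)^{(l)}$ is a subquotient of $\HT(\tau)$ for
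some $\Gamma$-stable component $\tau$ of $r_l(\Pi)=r_l(S_E)$. Now
$J_l(\pi_F)^{(l)}$ is generic, since the $l$-th power of a Whittaker
functional on $J_l(\pi_F)$ is a Whittaker functional on its Frobenius
twist. By Lemma \ref{jacquet}, $\tau$ is generic, that is,
$\tau=J_l(\pi_E)$. By the same lemma, $J_l(\pi_F)^{(l)}$ occurs once in
$\HT(\tau)$, and no other generic representation occurs.
\end{proof}

We end with the cuspidal case, which was the subject of
\cite[Conjecture 2]{Ron16}.

\begin{corollary}
In Theorem \ref{main}, suppose that $\pi_F$ and $\pi_E$ are cuspidal.
Then $\HT(r_l(\pi_E))\simeq r_l(\pi_F)^{(l)}$.
\end{corollary}
\begin{proof}
By \cite[III.1.1]{Vig96}, both reductions are irreducible and
cuspidal, and irreducible cuspidal representations are generic. Lemma
\ref{jacquet}, with $\theta=1$, shows that all proper Jacquet modules
of $\HT(r_l(\pi_E))$ vanish. So each of its irreducible subquotients is
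cuspidal, hence generic, and Theorem \ref{main} gives the result.
\end{proof}

\begin{thebibliography}{DHKM24}

\bibitem[AC89]{AC89}
James Arthur and Laurent Clozel, \emph{Simple algebras, base change,
and the advanced theory of the trace formula}, Annals of Mathematics
Studies, vol. 120, Princeton University Press, 1989.

\bibitem[BH16]{BH16}
A.~I. Badulescu and Guy Henniart, \emph{Shintani relation for base
change: unitary and elliptic representations}, arXiv:1605.06948
(2016).

\bibitem[Cot26]{Cot26}
Sean Cotner, \emph{Modular functoriality for finite groups},
arXiv:2609.17060 (2026).

\bibitem[Dha23]{Dha23}
Sabyasachi Dhar, \emph{Tate cohomology and local base change of
generic representations of ${\rm GL}_3$ -- non-banal case},
arXiv:2310.20399 (2023).

\bibitem[DHKM24]{DHKM24}
Jean-Fran\c{c}ois Dat, David Helm, Robert Kurinczuk, and Gilbert Moss,
\emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer.
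Math. Soc. \textbf{37} (2024), no.~3, 929--949.

\bibitem[DN22]{DN22}
Sabyasachi Dhar and Santosh Nadimpalli, \emph{Tate cohomology of
Whittaker lattices and base change of generic representations of
${\rm GL}_n$}, arXiv:2204.02131 (2022).

\bibitem[DN24]{DN24}
Sabyasachi Dhar and Santosh Nadimpalli, \emph{Families over the
integral Bernstein center and Tate cohomology of local base change
lifts for ${\rm GL}(n,F)$}, arXiv:2401.13295 (2024).

\bibitem[DN25]{DN25}
Sabyasachi Dhar and Santosh Nadimpalli, \emph{Jacquet modules of Tate
cohomology and base change lifting}, arXiv:2507.09773 (2025).

\bibitem[Fen23]{Fen23}
Tony Feng, \emph{Modular functoriality in the local Langlands
correspondence}, arXiv:2312.12542 (2023).

\bibitem[Fen24]{Fen24}
Tony Feng, \emph{Smith theory and cyclic base change functoriality},
Forum Math. Pi \textbf{12} (2024), Paper No. e1.

\bibitem[HC99]{HC99}
Harish-Chandra, \emph{Admissible invariant distributions on reductive
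$p$-adic groups}, with notes by Stephen DeBacker and Paul J. Sally,
Jr., University Lecture Series, vol.~16, American Mathematical
Society, 1999.

\bibitem[HT01]{HT01}
Michael Harris and Richard Taylor, \emph{The geometry and cohomology
of some simple Shimura varieties}, Annals of Mathematics Studies, vol.
151, Princeton University Press, 2001.

\bibitem[Ron16]{Ron16}
Niccol\`o Ronchetti, \emph{Local base change via Tate cohomology},
Represent. Theory \textbf{20} (2016), 263--294.

\bibitem[TV16]{TV16}
David Treumann and Akshay Venkatesh, \emph{Functoriality, Smith
theory, and the Brauer homomorphism}, Ann. of Math. (2) \textbf{183}
(2016), no.~1, 177--228.

\bibitem[Vig96]{Vig96}
Marie-France Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un
groupe r\'eductif $p$-adique avec $l\ne p$}, Progress in Mathematics,
vol. 137, Birkh\"auser, 1996.

\bibitem[Vig01]{Vig01}
Marie-France Vign\'eras, \emph{Correspondance de Langlands semi-simple
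pour ${\rm GL}(n,F)$ modulo $\ell\neq p$}, Invent. Math. \textbf{144}
(2001), no.~1, 177--223.

\bibitem[Zel80]{Zel80}
A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic
groups. II. On irreducible representations of ${\rm GL}(n)$}, Ann.
Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), no.~2, 165--210.

\end{thebibliography}
\end{document}
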